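# Quantum Hall transitions: Exact picture weights and percolation bounds from conformal restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bettelheim, Gruzberg, and Ludwig wrote the mean boundary conductance of the Chalker-Coddington network as a sum of positive weights of "pictures". Conformal invariance then fixes this conductance in simply connected samples. The weights were not computed, and no bulk exponent of the integer quantum Hall transition was constrained. We extend the theory to any number of electrons and to the bulk. First, we obtain the weight of every picture in closed form. Second, under the same assumption of conformal invariance, we bound the $k$-th binomial moment of the charge transmitted through a cylinder or a rectangle. It is at least $(4\sigma_{xx}/\sqrt3)^k$ times the corresponding moment of the number of crossing hulls in critical percolation. A $k$-channel contact therefore has dimension at most $(4k^2-1)/12$ in the bulk, and at most $k(2k+1)/3$ on an absorbing boundary. With the standard identification of operators, the multifractal exponent $\Delta_{1/2}$ is at most $1/4$, and a generalized parabolic spectrum must have coefficient at most $1/3$. We also bound the mean Corbino conductance from both sides, and show that the O(1) network in class D has no positive picture expansion.

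## I. Introduction

The integer quantum Hall (IQH) plateau transition is the best studied Anderson transition in two dimensions, and it remains unsolved [1]. Its standard description is the Chalker-Coddington (CC) network [2]. Much more is known about the spin quantum Hall (SQH) transition, where a mapping to percolation [3] gives the mean conductance [4] and an infinite family of bulk exponents [5]. No such mapping is known for the CC model.

Exact information about bulk IQH exponents consists mainly of symmetry relations [6]. Beyond these there is a conjecture that the spectrum of dimensions is parabolic [7], with coefficient $1/4$ fixed by a level-4 current algebra [8]. Simulations give coefficients of about $0.26$ to $0.27$ and small deviations from parabolicity [9,10]. The meaning of these deviations is still disputed [11].

Bettelheim, Gruzberg, and Ludwig (BGL) [12] took a geometric approach. They grouped Feynman paths into *pictures*, which record how often each link is visited. The mean conductance between two boundary contacts is a sum of positive weights of pictures, and these weights do not depend on the shape of an absorbing boundary. Assuming conformal invariance, BGL identified the pictures with a conformal restriction measure [13] of exponent $h_A=1$.

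Their treatment concerns a single electron and contacts on the boundary of a simply connected sample. They left open the calculation of the weights, the extension to the bulk, and the existence of similar objects in the O(1) network of class D. Restriction measures with a bulk point have since been classified [14], but this does not determine their exponents in the CC model.

Here we address all three questions. Our results are the following.

(1) Every binomial moment of the transmitted charge is a sum of positive intrinsic weights. Each weight is given explicitly by Eq. (8), for arbitrary link multiplicities.

(2) These moments are bounded below by those of critical percolation, Eq. (12). This is our main result. The bound is an equality for percolation.

(3) The dimensions of multichannel contacts obey the bounds (18), and the mean Corbino conductance obeys the two-sided bound (14). To our knowledge these are the first constraints on bulk IQH exponents derived from conformal restriction.

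(4) The O(1) network has no expansion with nonnegative intrinsic weights.

Results (1) and (4) are exact lattice statements. Results (2) and (3) use one assumption about the network, Eq. (3), which is an integrated form of the conformal covariance used by BGL.

Several earlier ideas enter. Lawler and Werner showed that conformally invariant measures with restriction share their intersection exponents [15]. Our contribution is to relate non-intersection to quantum observables. Weights of pictures with multiplicities at most one are known [12,16]. Krawtchouk polynomials arose in the work of Schanz and Smilansky on small quantum graphs [17]. Determinants that count paths with prescribed transitions go back to Whittle [18] and to the BEST theorem used in [12].

Section II defines the model and the assumption. Section III treats pictures in the CC model, in percolation, and in class D. Section IV proves the main inequality, and Sec. V applies it. Three appendices contain the remaining derivations.

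## II. Network models and conformal restriction

### A. Samples and observables

We consider a periodic planar network with lattice spacing $\delta$. Each node $v$ has two incoming and two outgoing links, related by a unitary matrix $s_v$. Each link $e$ carries an independent phase factor $z_e$, uniform on the unit circle. In the critical CC model
$$s_v=\frac1{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix}.$$

The sample occupying an open region $D$ is obtained by cutting every link where it meets $\partial D$. The cut ends are attached to ideal leads, so all boundaries in this paper are absorbing. Let $s_{fe}$ be the amplitude to pass from link $e$ to link $f$ through a node, and let $Z=\mathrm{diag}(z_e)$. The amplitude from an input $a$ to an output $b$ is
$$t_{ba}(z)=\big[(1-Zs)^{-1}Z\big]_{ba}.\tag{1}$$

We use two geometries $\Sigma$, both of width $1$ and length $\ell$. One is the rectangle $(0,1)\times(0,\ell)$. The other is the cylinder $(\mathbb R/\mathbb Z)\times(0,\ell)$, or Corbino sample, whose circumference is a whole number of lattice periods.

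Let $t$ be the block of (1) from the bottom of $\Sigma$ to its top. The counting statistics of the transmitted charge is generated by [19]
$$\det(1+x\,t^\dagger t)=\sum_{k\ge0}x^k e_k,\qquad e_k=\sum_{|A|=|B|=k}|\det t_{BA}|^2 .\tag{2}$$
Here $A$ and $B$ are sets of bottom inputs and top outputs, and we used the Cauchy-Binet formula. Thus $e_k$ is the $k$-th binomial moment of the transmitted charge, and $e_1$ is the conductance in units of $e^2/h$.

### B. The assumption of conformal invariance

Let $D$ be a Jordan polygon with sides parallel to the axes, and let $I,J$ be disjoint closed arcs of its boundary. Write $G_\delta(D;I,J)=\sum_{a\in I,\,b\in J}\langle|t_{ba}|^2\rangle$. We assume that there is a constant $0<\sigma<\infty$ such that, for all $D,I,J$,
$$\lim_{\delta\to0}G_\delta(D;I,J)=\sigma\,\mathcal E_D(I,J),\qquad 
\mathcal E_D(I,J)=\frac1\pi\int_I\!\int_J\frac{|f'(a)||f'(b)|}{|f(a)-f(b)|^2}\,|da||db| .\tag{3}$$
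Here $f$ maps $D$ conformally onto the upper half plane.

Equation (3) is the BGL transformation law for a primary operator of dimension $h_A=1$, integrated over the contacts. The constant $\sigma$ is the critical conductivity $\sigma_{xx}$. The factor $\mathcal E_D(I,J)$ is the current into $J$ in a conductor of unit conductivity, with $I$ at unit potential and the rest of the boundary grounded. We assume nothing about higher moments, bulk operators, or multiply connected samples.

## III. Pictures in specific models

### A. Several electrons in the Chalker-Coddington model

Expand a $k\times k$ minor in powers of the link variables:
$$\det t_{BA}(z)=\sum_p S(p)\prod_e z_e^{\,n_e(p)} .\tag{4}$$
Each term of the determinant is a product of $k$ Feynman paths from $A$ to $B$. The *$k$-particle picture* $p$ records their total multiplicities $n_e$. These are conserved at nodes, equal $1$ on $A\cup B$, and vanish on all other external links. For $k=1$ these are the pictures of BGL.

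For $|z_e|<1$ the links only absorb flux, so $\|t(z)\|\le1$. The minor is therefore a bounded analytic function on the polydisc. Parseval's identity gives
$$\langle|\det t_{BA}|^2\rangle=\sum_p W(p),\qquad W(p)=|S(p)|^2 .\tag{5}$$

The weights have two further properties. First, they are *intrinsic*. Only nodes and links of $p$ enter $S(p)$, so $W(p)$ is the same in every sample containing $p$.

Second, they *factorize*. Let $p=p_1+\dots+p_k$, where the $p_i$ are one-particle pictures and no two have a node in common. A path is connected, so the path starting at the input of $p_i$ stays in $p_i$. It is the only path there, and must use all of $p_i$. Hence $S(p)=\pm\prod_iS(p_i)$.

The $p_i$ are the connected components of $p$, so different sets $\{p_i\}$ give different terms of (5). Dropping all other terms, we obtain
$$k!\,\langle e_k\rangle\ \ge\sum_{\substack{(p_1,\dots,p_k)\\ \text{pairwise node-disjoint}}}\ \prod_{i=1}^kW(p_i).\tag{6}$$
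The sum is over ordered $k$-tuples of one-particle pictures that cross $\Sigma$ from bottom to top. The inequality holds at any lattice spacing, and also away from criticality.

### B. Exact weights

For a node $v$ with incoming links $1,2$ and outgoing links $1',2'$, put $L_j=s_{1'j}u_{1'}+s_{2'j}u_{2'}$. Let $[u^m]$ denote extraction of a coefficient, and define
$$K_v(n)=\big[u_{1'}^{n_{1'}}u_{2'}^{n_{2'}}\big]\,L_1^{n_1}L_2^{n_2},\qquad 
M_{fe}=s_{fe}\,\frac{K_v(n-1_e-1_f)}{K_v(n)} .\tag{7}$$
Here $e$ enters $v$, $f$ leaves $v$, and all other entries of $M$ vanish. We set $K_v=0$ if one of its four multiplicities is negative. Then, for every $k$ and every picture,
$$\boxed{\,S(p)=\pm\,\det(1-M)^{A,B}\,\prod_vK_v(n)\,}\tag{8}$$
where the superscript means that the rows $A$ and the columns $B$ are deleted. Appendix A proves this. It also shows that the right side is a polynomial in the node amplitudes, which defines it when some $K_v$ vanishes.

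Links outside $p$ have zero rows and columns in $M$ and can be omitted. A sum over exponentially many interfering paths thus becomes a single determinant, whose size does not grow with the multiplicities. In the critical CC model $K_v$ is a Krawtchouk polynomial:
$$K_v(n)=2^{-(n_1+n_2)/2}\sum_j(-1)^j\binom{n_1}{j}\binom{n_2}{n_{2'}-j}.$$

As a check, take a single plaquette with both contacts at one node, whose matrix is $\left(\begin{smallmatrix}r&\tau\\-\tau&r\end{smallmatrix}\right)$. Let $\lambda$ be the product of the amplitudes at the other three nodes. For $n\ge1$ turns those nodes contribute $\lambda^n$. The contact node gives $K=r^{n-1}(r^2-n\tau^2)$, and the determinant is $\pm\tau^2r^{n-1}/K$. Hence $|S|=\tau^2r^{n-1}|\lambda|^n$, which is the amplitude of the only path with this picture.

### C. Percolation

Color the hexagons of the honeycomb lattice black or white independently, with equal probabilities. Orient the hulls with black on the left. The weight of an oriented lattice path is the probability that it is part of a hull. This weight is intrinsic, and it factorizes for paths that have no adjacent hexagon in common.

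Let $N$ be the number of hulls that cross $\Sigma$ from bottom to top. We use three published results.

(i) Equation (3) holds for the mean number of hulls running inside $D$ from $I$ to $J$, with
$$\sigma_p=\sqrt3/4 .$$
This is Theorem 1 of Hongler and Smirnov [20], evaluated on the boundary. It gives $(\sqrt3/2)\,\mathcal E_D(I,J)$ for the two orientations together, and color reversal exchanges the orientations.

(ii) The probability of $j\ge2$ arms of alternating colors across an annulus with ratio of radii $\rho\to0$ is $\rho^{(j^2-1)/12+o(1)}$. For a half annulus it is $\rho^{j(j+1)/6+o(1)}$ [21]. Since $2k$ alternating arms enclose $k$ upward hulls, conformal invariance of percolation gives, in the scaling limit,
$$P(N\ge k)\ge
\begin{cases}
e^{-2\pi\ell\,(4k^2-1)/12+o(\ell)}&\text{(cylinder)},\\
e^{-\pi\ell\,k(2k+1)/3+o(\ell)}&\text{(rectangle)}.
\end{cases}\tag{9}$$

(iii) On the cylinder, put $q=e^{-2\pi\ell}$ and $y=\frac43\cos^2\varphi$. Cardy's formula [22] reads
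$$\mathbb E\,y^N=1+\frac{\sum_{j\in\mathbb Z}\big[\cos 2j\varphi-\cos\frac{\pi j}3\big]\,q^{(4j^2-1)/12}}{\sqrt3\,\prod_{n\ge1}(1-q^{2n})}.\tag{10}$$

Results (i) and (ii) are rigorous. Equation (10) was obtained by the Coulomb gas method, and its case $y=0$ is proved in [23]. We use it only to write one of our bounds as an explicit series.

### D. The O(1) network in class D

In the O(1) model the link factors are independent signs. Suppose its mean conductance were a sum of nonnegative intrinsic weights of any geometric objects. Enlarging a sample with fixed contacts could then never lower the mean conductance.

Take the node matrices of the critical CC model. A sample consisting of one node has conductance $1/2$. Enlarge it to the plaquette of Sec. III B, keeping the same contacts. Summing over turns gives
$$|t_{ba}|=\Big|\frac{r-w}{1-rw}\Big|,\qquad r=2^{-1/2},\quad w=\pm2^{-3/2}.$$
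The two signs are equally likely, so
$$\langle|t_{ba}|^2\rangle=\frac12\Big(\frac29+\frac{18}{25}\Big)=\frac{106}{225}<\frac12 .\tag{11}$$

No such weights exist, therefore, which answers the question of BGL for this model on the lattice. The example does not affect their description of the class D metal at large scales. With U(1) phases the same plaquette gives $8/15>1/2$, in agreement with (5).

## IV. The comparison with percolation

### A. The basic inequality

**Theorem.** *Assume Eq. (3), and let $\Sigma$ be a cylinder or a rectangle of any aspect ratio. For every $k\ge1$ the percolation limit $B_k=\lim_{\delta\to0}\mathbb E\binom Nk$ exists, and*
$$\boxed{\ \liminf_{\delta\to0}\,\langle e_k\rangle\ \ge\ \Big(\frac{\sigma}{\sigma_p}\Big)^k B_k\ }\tag{12}$$

Percolation has intrinsic, factorizing weights and satisfies Eq. (3). For it $e_k=\binom Nk$, so (12) is an equality. The inequality thus cannot be improved using these three properties alone. Simulations of the IQH transition give $\sigma=0.58\pm0.03$ [24], which exceeds $\sigma_p\approx0.433$. With this value, every binomial moment at the IQH transition exceeds its percolation counterpart.

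The proof has two steps. We first show that Eq. (3) determines the total weight of well separated crossings. We then show that such crossings exhaust $B_k$.

### B. Corridors

A *corridor* is an open Jordan polygon $C\subset\Sigma$ with sides parallel to the axes. On the cylinder, its closure is required to lift homeomorphically to the plane.

Let $m_\delta(C)$ be the total weight of one-particle pictures that cross $\Sigma$ from bottom to top and lie in $C$, apart from their end points. Since the weights are intrinsic, this is the mean conductance of the planar sample $C$ between the parts of $\partial C$ on the bottom and on the top of $\Sigma$. These parts are finite unions of arcs. By Eq. (3),
$$m_\delta(C)\to\sigma\,\mathcal E(C),$$
where $\mathcal E(C)$ depends only on the geometry.

The intersection of finitely many corridors is a finite disjoint union of corridors. A picture is connected, so if it lies in the intersection, it lies in exactly one component. The same limit therefore holds for intersections, with $\mathcal E$ summed over components.

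Now let $\mathcal C$ be a finite list of $k$-tuples $(C_1^\alpha,\dots,C_k^\alpha)$ of corridors, with pairwise disjoint closures within each tuple. Let $U(\mathcal C)$ be the set of $k$-tuples of crossing pictures such that, for at least one $\alpha$, $p_i\subset C_i^\alpha$ for all $i$. Inclusion-exclusion gives
$$\sum_{U(\mathcal C)}\prod_iW(p_i)=\sum_{\emptyset\ne\mathcal J\subset\mathcal C}(-1)^{|\mathcal J|+1}\prod_{i=1}^k m_\delta\Big(\bigcap_{\alpha\in\mathcal J}C_i^\alpha\Big)\ \longrightarrow\ \sigma^k\,\Omega(\mathcal C).\tag{13}$$
The number $\Omega(\mathcal C)$ is a polynomial in the geometric factors $\mathcal E$. It is the same for every model obeying Eq. (3).

### C. Proof of the inequality

Pictures in a tuple from $U(\mathcal C)$ have no common node. Equations (6) and (13) therefore give
$$\liminf_{\delta\to0}\,k!\,\langle e_k\rangle\ge\sigma^k\,\Omega(\mathcal C)$$
for every finite list $\mathcal C$.

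Next apply (13) to percolation. For small $\delta$, paths in corridors with disjoint closures involve disjoint sets of hexagons and occur independently. The left side of (13) is then the mean number of ordered $k$-tuples of upward hulls that belong to $U(\mathcal C)$. In particular,
$$\sigma_p^k\,\Omega(\mathcal C)\le\liminf_{\delta\to0}\,k!\,\mathbb E\binom Nk .$$

Divide $\Sigma$ into rectangular cells of diameter less than $\eta/10$. Let $\mathcal C_\eta$ list all admissible tuples of corridors built from these cells. Appendix B shows that, outside an event of probability $O(\eta^{1/4})$, *every* ordered $k$-tuple of distinct upward hulls belongs to $U(\mathcal C_\eta)$. It also shows that all moments of $N$ are bounded uniformly in $\delta$. By the Cauchy-Schwarz inequality,
$$\sigma_p^k\,\Omega(\mathcal C_\eta)\ge\limsup_{\delta\to0}\,k!\,\mathbb E\binom Nk-O(\eta^{1/8}).$$

The last two inequalities show that $B_k$ exists and that $\sigma_p^k\,\Omega(\mathcal C_\eta)\to k!\,B_k$ as $\eta\to0$. Taking $\mathcal C=\mathcal C_\eta$ in the first inequality proves (12).

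The pictures of the CC model may overlap each other and wind around the cylinder. The proof never needs the weights of such pictures, only their positivity.

## V. Conductances and scaling dimensions

### A. The Corbino conductance

Equation (3) does not determine the mean conductance $G=\langle e_1\rangle$ of the cylinder. It does confine every limit point of $G$ as $\delta\to0$:
$$\sigma\,g_-(\ell)\le G\le\sigma\,g_+(\ell).\tag{14}$$

The lower bound is (12) with $k=1$, so $g_-=B_1/\sigma_p$. Differentiating (10) at $y=1$, that is at $\varphi=\pi/6$, gives
$$g_-(\ell)=\frac8{\sqrt3}\,\frac{\sum_{j\ge1}j\sin\frac{\pi j}3\;q^{(4j^2-1)/12}}{\prod_{n\ge1}(1-q^{2n})}=4q^{1/4}(1+2q+\dots).\tag{15}$$
The upper bound follows from a lower bound on reflection, derived in Appendix C:
$$g_+(\ell)=\frac4\pi+8\ell\sum_{n\ \mathrm{odd}}\frac1{\sinh^2\pi n\ell}.\tag{16}$$

Table I lists some values. For a cylinder whose circumference is three times its length, $G=3\sigma$ to better than one part in a thousand.

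| $\ell$ | $1/3$ | $1/2$ | $1$ | $2$ |
|---|---|---|---|---|
| $g_-$ | 2.999 | 1.985 | 0.834 | 0.172 |
| $g_+$ | 3.002 | 2.030 | 1.334 | 1.274 |

*Table I. The series (15) and (16), rounded outward.*

### B. Dimensions of multichannel contacts

The logarithm maps a long cylinder to a small contact in the bulk. It maps a long rectangle to a small contact on an absorbing boundary. Writing $\underline e_k=\liminf_{\delta\to0}\langle e_k\rangle$, we define the dimensions of $k$-channel contacts by
$$x_k=\limsup_{\ell\to\infty}\frac{-\ln\underline e_k^{\,\rm cyl}}{2\pi\ell},\qquad 
h_k=\limsup_{\ell\to\infty}\frac{-\ln\underline e_k^{\,\rm rect}}{\pi\ell}.\tag{17}$$
Since $B_k\ge P(N\ge k)$, Eqs. (9) and (12) give
$$\boxed{\ x_k\le\frac{4k^2-1}{12},\qquad h_k\le\frac{k(2k+1)}3\ }\tag{18}$$
These bounds do not depend on $\sigma$. The first member of the boundary family is the equality $h_1=h_A=1$ of BGL.

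### C. Multifractal exponents

To translate (18) into statements about wave functions, we use the standard scaling identification. A contact made of $k$ cut links is taken to have the same dimension $x_k$ as a small hole. We do not prove this identification, and nothing above depends on it.

The mean point-contact conductance is governed by the multifractal exponent $\Delta_{1/2}$ [25], so $x_1=\Delta_{1/2}$ and
$$\Delta_{1/2}\le1/4 .$$
Normalization of the wave function alone gives only $\Delta_{1/2}\le1$.

The pure scaling operator labeled $(1^k)$ is the Gram determinant of scattering states at $k$ nearby links [6,7]. Its mean is a sum of weights of $k$-particle pictures that end on those links and may also pass through them. The pictures that do not pass through them are exactly those of the $k$-channel contact. Hence
$$x_{(1^k)}\le x_k\le\frac{4k^2-1}{12}.\tag{19}$$
The right side is the exact value of $x_{(1^k)}$ at the SQH transition [5].

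The bound is most restrictive at large $k$. A generalized parabolic spectrum [7,8,10] has the form
$$x_{(q_1,\dots,q_k)}=b\sum_jq_j(2j-1-q_j),$$
so that $x_{(1^k)}=b\,k(k-1)$. Letting $k\to\infty$ in (19) gives
$$b\le1/3 .\tag{20}$$
In the current algebra description $b=1/n$, where $n$ is the level. Levels $1$ and $2$ are thus excluded, while the proposed level $4$ is allowed. Table II summarizes the comparison.

| | Upper bound | Level-4 conjecture [8] | Simulations [9,10] |
|---|---|---|---|
| $\Delta_{1/2}$ | $1/4$ | $1/16$ | $\approx0.065$ |
| $x_{(1^k)}$ | $(4k^2-1)/12$ | $k(k-1)/4$ | $\approx0.27\,k(k-1)$ for $k\le4$ |
| $b$, if parabolic | $1/3$ | $1/4$ | $\approx0.27$ |

*Table II. Bulk dimensions at the IQH transition.*

## VI. Conclusions and outlook

The picture expansion extends from the mean boundary conductance to the full counting statistics, and its weights can be written in closed form. Pictures without a common node do not interfere, and their total weight is fixed by one-electron data. Percolation is the case in which only such crossings occur. It therefore has the smallest normalized moments and the largest dimensions among the models considered.

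Our results on exponents are inequalities, and the CC model does not appear to saturate them. They do not determine $\sigma_{xx}$, the localization length exponent, or the exponents $h_{RA}$ and $h_{LA}$ of BGL. The gap in (12) is the weight of pictures that overlap or wind around the cylinder, and Eq. (8) gives each of these weights explicitly.

Summing (12) over $k$ bounds $\langle\det(1+x\,t^\dagger t)\rangle$ from below for $x\ge0$. For classical networks the analogous statement at negative $x$ is Shearer's lemma [26]. We expect that a quantum version would yield $\sigma_{xx}\ge\sqrt3/4$ at a conformally invariant plateau transition, but we have not proved this.

## Appendix A: Derivation of the exact weights

Jacobi's identity for minors of an inverse matrix turns (1) into
$$\det t_{BA}=\pm\prod_{a\in A}z_a\;\frac{\det(1-Zs)^{A,B}}{\det(1-Zs)} .\tag{A1}$$

The denominator is expanded by MacMahon's master theorem [27]:
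$$\frac1{\det(1-Zs)}=\sum_n z^n\,[u^n]\prod_e\Big(\sum_fu_fs_{fe}\Big)^{n_e}=\sum_nz^n\prod_vK_v(n).\tag{A2}$$
The last sum runs over multiplicities on internal links. The coefficient factorizes because each variable $u_f$ occurs at only one node.

For the numerator, let $X$ be any matrix with the same $2\times2$ node blocks as $s$. Expand $\det(1-X)^{A,B}$ according to the set of links on which the diagonal $1$ is chosen, and call the complementary set $F$. What remains is the minor of $-X$ with rows $F\setminus A$ and columns $F\setminus B$. This minor factorizes over nodes, so
$$\det(1-X)^{A,B}=\sum_F\epsilon(F)\prod_v\det X_v[F].\tag{A3}$$
Here $F$ has equally many incoming and outgoing links at each node, and its external links are $A\cup B$. The matrix $X_v[F]$ is the node block restricted to $F$. The sign $\epsilon(F)$ does not depend on $X$.

Insert (A2), and (A3) with $X=Zs$, into (A1). The coefficient of $z^n$ is
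$$S(p)=\pm\sum_F\epsilon(F)\prod_v\det s_v[F]\;K_v(n-1_F).\tag{A4}$$
By (A3) with $X=M$, this equals (8) provided that at each node
$$K_v(n)\,\det M_v[F]=\det s_v[F]\;K_v(n-1_F).\tag{A5}$$

For a block of size zero, (A5) is trivial. For size one it is the definition of $M$. For size two, both sides vanish if $n_1=0$ or $n_2=0$.

In the remaining case $n_1,n_2\ge1$. Expanding one factor $L_j$ in (7) shows that each column of $M_v$ sums to one. Hence $\det M_v=M_{1'1}-M_{1'2}$, and
$$K_v(n)\det M_v=\big[u_{1'}^{n_{1'}}u_{2'}^{n_{2'}}\big]\;u_{1'}\,(s_{1'1}L_2-s_{1'2}L_1)\,L_1^{n_1-1}L_2^{n_2-1}.$$
Since $s_{1'1}L_2-s_{1'2}L_1=u_{2'}\det s_v$, this is (A5).

Unitarity was not used. Thus (8) holds for generic node amplitudes, and (A4) is its polynomial continuation to all of them.

## Appendix B: Separation of percolation hulls

If $N\ge j$, there are $j$ disjoint black crossings of $\Sigma$. The Russo-Seymour-Welsh bound and the van den Berg-Kesten inequality [28] give $P(N\ge j)\le c^j$, with $c<1$ independent of $\delta$. All moments of $N$ are therefore bounded.

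On the cylinder, lift all hulls to the covering strip. Let $\mathcal B_\eta$ be the event that two different upward crossing hulls come within distance $\eta$. Two lifts of one hull count as different.

The left member of such a pair has white on its right, and the right member has black on its left. A downward crossing hull therefore lies between them. So three disjoint crossing hulls meet a disc of radius $2\eta$, centered at some point of a square grid of spacing $\eta$.

Let $d$ be the larger of $\eta$ and the distance from this point to $\partial\Sigma$. The three hulls produce six alternating arms between distances of order $\eta$ and $d$. They also produce at least three alternating arms in a half annulus between distances of order $d$ and $1$. The two regions are disjoint, and the exponents are $35/12>9/4$ and $2>3/2$ by Sec. III C. The probability is thus at most $\mathrm{const}\cdot(\eta/d)^{9/4}d^{3/2}$.

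There are $O(d/\eta^2)$ grid points in each dyadic range of $d$. Hence
$$\limsup_{\delta\to0}P(\mathcal B_\eta)\le\mathrm{const}\sum_{d\ \mathrm{dyadic}}\Big(\frac\eta d\Big)^{1/4}d^{1/2}=O(\eta^{1/4}).$$

Suppose now that $\mathcal B_\eta$ does not occur. Replace each upward hull by the union of the closed cells that it meets. These unions are pairwise disjoint, and each is connected through sides of cells. Filling its holes turns each union into a closed Jordan polygon. No union lies in a hole of another, because each reaches the bottom line. The filled polygons are therefore still disjoint.

On the cylinder each polygon is also disjoint from its own translates, so it projects homeomorphically. The interiors of the polygons are the corridors required in Sec. IV C.

## Appendix C: Upper bound on the Corbino conductance

In the covering strip consider the rectangles
$$Q_i=\Big(\frac im,\,1+\frac im\Big)\times(0,\ell),\qquad R_i=Q_i\cap Q_{i+1}.$$
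For a rectangle $Q$ and an input $a$ on its bottom, let $\varepsilon_a(Q)$ be the mean probability to leave through the top or the vertical sides. By unitarity, the pictures from $a$ that return to the bottom inside $Q$ have total weight $1-\varepsilon_a(Q)$. Set $\varepsilon_a(Q)=0$ if $a$ is not on the bottom of $Q$.

The indices $i$ for which a given set lies in $Q_i$ form an interval. The indicator that the set lies in some $Q_i$ is therefore $\sum_i(1_{Q_i}-1_{R_i})$. Apply this to a picture and to the point $a$. The returning pictures from $a$ that fit into some $Q_i$ then have total weight
$$1-\sum_i\big[\varepsilon_a(Q_i)-\varepsilon_a(R_i)\big].$$

These pictures project to distinct returning pictures on the cylinder, with unchanged weights. Unitarity on the cylinder and periodicity now give
$$G\le\sum_{i=1}^m\sum_a\big[\varepsilon_a(Q_i)-\varepsilon_a(R_i)\big].\tag{C1}$$

Equation (3) does not apply to inputs next to a corner, but these can be discarded. The rectangle $R_i$ shares its lower left corner with $Q_{i+1}$ and its lower right corner with $Q_i$. A smaller rectangle contains fewer returning pictures, so $\varepsilon_a(Q)\le\varepsilon_a(R)$ near a shared corner. Omitting all inputs within $\eta$ of the corners can therefore only increase the right side of (C1).

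Applying Eq. (3) to the remaining terms gives
$$\limsup_{\delta\to0}G\le\sigma\,m\,\big[\Phi_\eta(1)-\Phi_\eta(1-1/m)\big].\tag{C2}$$
Here $\Phi_\eta(w)$ is the factor $\mathcal E$ for a rectangle of width $w$, between the bottom segment $[\eta,w-\eta]$ and the other three sides.

With the whole bottom at unit potential, the current density on it is
$$\frac{2}{w\sin(\pi x/w)}+\frac4w\sum_{n\ \mathrm{odd}}\Big(\coth\frac{\pi n\ell}w-1\Big)\sin\frac{\pi nx}w .$$
Integrating over $[\eta,w-\eta]$, we find for $\eta\to0$
$$\Phi_\eta(w)=\frac4\pi\ln\frac{2w}{\pi\eta}+\sum_{n\ \mathrm{odd}}\frac8{\pi n}\Big(\coth\frac{\pi n\ell}w-1\Big)+o(1).$$
The term $\ln\eta$ cancels in (C2). Letting $\eta\to0$ and then $m\to\infty$ turns (C2) into the derivative with respect to $w$ at $w=1$, which is Eq. (16).
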